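# A short proof of the spectral resonance theorem for quantum entropic fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Bruneau, Jakšić, Panati and Pillet proved that, under spectral hypotheses, the entropic functionals of an open quantum system have a common growth rate, given by a resonance of a transfer operator. We give a short, self-contained proof under fewer hypotheses. It rests on one formula for the interaction propagator and one absolutely convergent Laplace inversion. We then show that the hypotheses force the rate to be both convex and periodic, hence zero. This removes a further hypothesis and yields their analyticity theorem without uniform resolvent estimates.

## 1. Setting and results

### The system

We use the setting of [1]. Numbering refers to its arXiv text.

Let $\mathcal O=\mathcal O_S\otimes\mathcal O_1\otimes\dots\otimes\mathcal O_M$, where $\mathcal O_S$ is a matrix algebra. Let $\omega=\omega_S\otimes\omega_1\otimes\dots\otimes\omega_M$, where $\omega_S$ is faithful and $\omega_j$ is a KMS state of the $j$-th reservoir. The free dynamics $\tau_0$ preserves $\omega$ and commutes with the modular group $\varsigma$ of $\omega$.

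We work in the GNS representation, with cyclic vector $\Omega$, von Neumann algebra $\mathfrak M=\mathcal O''$, modular operator $\Delta$ and modular conjugation $J$. Let $L$ be the free Liouvillean, so that $e^{itL}$ implements $\tau_0^t$, fixes $\Omega$ and commutes with $J$. The coupled dynamics $\tau^t$ is implemented by $e^{it(L+V)}$, where $V=V^*\in\mathcal O$. Put $\omega_t=\omega\circ\tau^t$.

For $a\in i\mathbb R$, write $\sigma_a(X)=\varsigma^{-ia}(X)=\Delta^aX\Delta^{-a}$. As in [1], we assume throughout that $a\mapsto\sigma_a(V)$ extends holomorphically to $|\operatorname{Re}a|<\vartheta$, where $\vartheta>\frac12$. The transfer operators are $e^{it\mathcal L_\beta}$, with
$$\mathcal L_\beta=L+V-J\sigma_{\bar\beta}(V)J,\qquad |\operatorname{Re}\beta|<\vartheta .$$

For $\alpha\in i\mathbb R$, put
$$C_t(\alpha)=[D\omega_{-t}:D\omega]_\alpha=\Delta_{\omega_{-t}|\omega}^{\alpha}\Delta^{-\alpha},\qquad K_t(\alpha)=C_t(\bar\alpha/2)^*\,C_t(\alpha/2).$$
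Here $\Delta_{\nu|\omega}$ is the positive operator defined by the closure of the quadratic form $A\Omega\mapsto\nu(AA^*)$ on $\mathfrak M\Omega$. The entropic functionals are the analytic continuations in $\alpha$ of
$$\mathfrak F^{\rm qpsc}_{\nu,t}(\alpha)=\nu(C_t(\alpha)),\qquad \mathfrak F^{\rm anc}_{\nu,t}(\alpha)=\nu(K_t(\alpha)),$$
$$\mathfrak F^{\rm 2tm}_{\nu,t}(\alpha)=\lim_{R\to\infty}\frac1R\int_0^R\nu\big(\varsigma^\theta(C_t(\alpha))\big)\,d\theta .$$
The last is defined for normal $\nu$ and, in the ergodic case, extended to all states by weak\* continuity.

### Hypotheses

Fix $\zeta>0$ and put $B=\{\beta:|\operatorname{Re}\beta|<\vartheta,\ |\operatorname{Im}\beta|<\zeta\}$ and $W=\frac12-B$. Let $D\ge0$ be a bounded operator with dense range and $D\Omega=\Omega$. We keep only the following parts of assumptions (Deform1) and (Deform2) of [1].

**(H1)** [Deform1(a)] The set $\mathcal O_D=\{A\in\mathcal O:A\Omega\in\operatorname{Ran}D\}$ is dense in $\mathcal O$.

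**(H2)** [Deform2(c), and (d) for $j=1$] For each $\beta\in B$, the function $G_\beta(z)=D(z+\mathcal L_\beta)^{-1}D$ continues from large $\operatorname{Im}z$ to a half-plane $\operatorname{Im}z>-\mu_\beta$, with $\mu_\beta>0$. Its only singularity there is a pole $\mathcal E(\beta)$, of any order, with residue $\mathcal R_\beta$. For some $r_\beta$ and all vectors $\phi,\psi$,
$$\sup_{y>-\mu_\beta}\int_{|x|>r_\beta}|\langle\phi,G_\beta'(x+iy)\psi\rangle|\,dx<\infty .$$

**(H3)** [Deform2(e),(f)] We have $\mathcal R_{1/2}^*\Omega=D\xi$, where $\Delta^{\beta/2}\xi$ is defined and lies in $\operatorname{Ran}D$ for all $\beta\in B$.

**(H4)** [Deform2(g), first two conditions] For $\beta\in B$, both $\langle\Omega,\mathcal R_\beta\Omega\rangle$ and $\langle D^{-1}\xi,\mathcal R_\beta\Omega\rangle$ are nonzero.

**(H5)** [Deform2(g), third condition] For $\alpha\in B\cap W$, we have $\langle D^{-1}\Delta^{-\bar\alpha/2}\xi,\mathcal R_{1/2-\alpha}\Omega\rangle\ne0$.

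*Two misprints.* We state (g) in the form used by the proof in [1, §5.10]. That proof invokes (g) for the residue of $\langle D^{-2}\mathcal R_{1/2}^*\Omega,G_{1/2-\alpha}(z)\Omega\rangle$, whereas the printed second condition has $D^{-1}$ in place of $D^{-2}$. Likewise, the printed third condition has $\mathcal R_\alpha$ in place of $\mathcal R_{1/2-\alpha}$. Theorem B dispenses with the third condition in either form.

### Results

**Theorem A** (the main theorem of [1], Theorem 4.4). *Assume (H1)–(H5). Then the weak\* limit $\omega_+=\lim_{t\to\infty}\omega_t$ exists, and the following hold.*

1. *$\mathcal E(\beta)\in i\mathbb R$ for $\beta\in(-\vartheta,\vartheta)$.*
2. *For $\alpha\in(\frac12-\vartheta,\vartheta)$, each of $\mathfrak F_t=\mathfrak F^{\rm 2tm}_{\omega,t},\ \mathfrak F^{\rm anc}_{\omega_+,t},\ \mathfrak F^{\rm qpsc}_{\omega_+,t}$ satisfies*
$$\lim_{t\to\infty}\tfrac1t\log\mathfrak F_t(\alpha)=-i\mathcal E(\tfrac12-\alpha).$$
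3. *Suppose also that $(\mathcal O,\varsigma,\omega)$ is ergodic or that every reservoir is ergodic, and that $\omega_+$ is faithful on $\mathcal O_S$. Then the same limit holds for $\mathfrak F^{\rm 2tm}_{\omega_+,t}$.*

**Theorem B.** *Assume only (H1)–(H4). Then all conclusions of Theorem A hold, $\omega_+$ is $\omega$-normal, and $\mathcal E=0$ on $(-\vartheta,\vartheta)$. If $|\langle\Omega,\mathcal R_\beta\Omega\rangle|$ is locally bounded away from zero on $B$, then $\mathcal E\equiv0$ on $B$.*

The extra condition is part (d) of (Deform3). So Theorem B contains [1, Theorem 4.5], which asserts that $\mathcal E$ is analytic under all of (Deform3). With Theorem A(3), it gives the "strong + qpsc" principle of regular entropic fluctuations: the four limits exist, coincide and are differentiable.

### Previous work and what is new

The resonance approach to steady states is due to Jakšić and Pillet [5]. The classical version of the present scheme is in [6], and the operators $\mathcal L_\beta$ for finite systems are in [7]. The only proof of Theorem A that I know is that of [1]. The companion paper [3] treats the spin–fermion model, and the review [4] summarizes the scheme of [1].

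Like [1], we write the functionals as matrix elements and read off their growth from the pole. The arguments that make this work are replaced as follows.

| In [1] | Here |
|---|---|
| The formula for $\log\Delta_{\omega_t\mid\omega}$, the cocycle chain rule, and a $C_0$-group construction using Araki's continuity theorem (Propositions 2.11, 2.17, 3.1, 3.2) | One explicit formula (Lemma 1) |
| A contour argument with two resolvent bounds, integration by parts, Plancherel's theorem and almost-everywhere subsequences (Proposition 4.1) | One absolutely convergent integral (Lemma 2) |
| The rigidity theorem imported from [2] | A direct averaging argument |
| Remainder estimates uniform in the parameter, for analyticity | Convexity and periodicity |

We never use Deform1(b),(c), Deform2(a),(b), the $L^2$ bound in Deform2(d), or Deform3(a)–(c). The identity (9) and the vanishing of the resonance appear to be new.

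Several ingredients are classical. Lemma 1 combines Connes' formula for an inner perturbation of a state [8] with the usual factorization of a perturbed Liouvillean [9]. Step 1 below follows [5], and Step 3 follows the idea of [2]. We prove what we need in each case.

## 2. An explicit formula

We use the Tomita–Takesaki relations
$$J\mathfrak MJ=\mathfrak M',\qquad JX\Omega=\Delta^{1/2}X^*\Omega,\qquad J\Delta^{\bar a}J=\Delta^{-a},$$
and the rule $\sigma_a(X)^*=\sigma_{-\bar a}(X^*)$. Also, if $w\mapsto\Delta^w\psi$ extends holomorphically from $i\mathbb R$ to a vertical strip, then the extension is $\Delta^w\psi$. To see this, pair with vectors of compact spectral support for $\log\Delta$.

Put
$$\Gamma_t=e^{it(L+V)}e^{-itL},\qquad T_\alpha^t=e^{it\mathcal L_{1/2-\alpha}} .$$
Then $\tau^t(A)=\Gamma_t\tau_0^t(A)\Gamma_t^*$ and $\tau_0^t(\Gamma_{-t})=\Gamma_t^*$. The unitary $\Gamma_t\in\mathcal O$ is the Dyson series solving $\dot\Gamma_t=i\Gamma_t\tau_0^t(V)$. Applying $\sigma_a$ replaces $V$ by $\sigma_a(V)$ in this series. Hence $\sigma_a(\Gamma_t)$ and $\sigma_a(\Gamma_t^*)$ are holomorphic for $|\operatorname{Re}a|<\vartheta$.

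**Lemma 1.** *Let $t\in\mathbb R$. For $|\operatorname{Re}\alpha|<\vartheta$,*
$$C_t(\alpha)=\Gamma_t\sigma_\alpha(\Gamma_t^*),\qquad \tau^t\big(C_{-t}(-\bar\alpha)\big)=C_t(\alpha)^*,\qquad K_t(\alpha)\Omega=\Delta^{-\alpha/2}C_t(\alpha)\Omega. \tag{1}$$
*For $|\operatorname{Re}\alpha-\frac12|<\vartheta$ and $A\in\mathcal O$,*
$$T_\alpha^tA\Omega=\tau^t(A)\,\Gamma_t\Delta^\alpha\Gamma_t^*\Omega. \tag{2}$$
*In particular, $T^t_\alpha\Omega=C_t(\alpha)\Omega$ where both strips meet.*

*Proof.* We have $\omega_{-t}=\omega(\Gamma_t^*\,\cdot\,\Gamma_t)$, so $\omega_{-t}(AA^*)=\|\Delta^{1/2}\Gamma_t^*A\Omega\|^2$ for $A\in\mathfrak M$. Thus $\Delta_{\omega_{-t}|\omega}=\Gamma_t\Delta\Gamma_t^*$. This gives the first identity for imaginary $\alpha$, and its right side provides the continuation.

The second identity follows from $\tau_0^t(C_{-t}(a))=\Gamma_t^*\sigma_a(\Gamma_t)$. For the third, continue
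$$\Delta^wC_t(\alpha)\Omega=\sigma_w(\Gamma_t)\,\sigma_{\alpha+w}(\Gamma_t^*)\,\Omega$$
from $w\in i\mathbb R$ to $w=-\alpha/2$, where the right side is $K_t(\alpha)\Omega$.

Next, since $\mathfrak M$ commutes with $J\mathfrak MJ$, both sides of
$$e^{it\mathcal L_\beta}e^{-itL}=\Gamma_t\,J\sigma_{\bar\beta}(\Gamma_t)J \tag{3}$$
solve $\dot Y=iY\big(\tau_0^t(V)-J\tau_0^t(\sigma_{\bar\beta}(V))J\big)$ with $Y_0=1$. So (3) holds. Apply it to $e^{itL}A\Omega=\tau_0^t(A)\Omega$ and use
$$J\sigma_{\bar\beta}(\Gamma_t)\Omega=\Delta^{-\beta}J\Gamma_t\Omega=\Delta^{1/2-\beta}\Gamma_t^*\Omega .$$
With $\beta=\frac12-\alpha$, this is (2). ∎

In [1] the transfer operator is first defined as $e^{it\mathcal L_0}JC_{-t}(\bar\beta)J$. By (3), this equals $\Gamma_tJ\Gamma_t\tau_0^t(C_{-t}(\bar\beta))Je^{itL}=e^{it\mathcal L_\beta}$, so the two definitions agree.

## 3. Laplace inversion

The simplification here is to invert the derivative of the Laplace transform, which is absolutely integrable.

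**Lemma 2.** *Let $g$ be continuous and exponentially bounded on $[0,\infty)$. Suppose that $\hat g(s)=\int_0^\infty e^{-st}g(t)\,dt$ continues holomorphically to $\operatorname{Re}s>-\mu$, apart from at most a pole at $\lambda$. Suppose also that, for some $r$,*
$$\sup_{x>-\mu}\int_{|y|>r}|\hat g'(x+iy)|\,dy<\infty .$$
*Then there is a polynomial $p$ with $p(0)=\operatorname{Res}_\lambda\hat g$ such that, for every $a>-\mu$,*
$$g(t)=p(t)e^{\lambda t}+O(e^{at})\qquad(t\to\infty).$$

*Proof.* Choose $p$ so that the transform of $p(t)e^{\lambda t}$ is the principal part of $\hat g$ at $\lambda$. Put $q(t)=g(t)-p(t)e^{\lambda t}$ and $h=-\hat q'$.

The function $h$ is holomorphic for $\operatorname{Re}s>-\mu$. The derivative of the principal part is $O(|s|^{-2})$ at infinity, so $\int|h(x+iy)|\,dy$ is locally bounded in $x>-\mu$. For large $b>a$, Fourier inversion gives
$$t\,q(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=b}e^{st}h(s)\,ds .$$
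Since $|h|$ is integrable over the strip $a\le\operatorname{Re}s\le b$, its integrals across the strip at heights $\pm R_n$ tend to zero for some $R_n\to\infty$. By Cauchy's theorem we may therefore replace $b$ by $a$. This gives $|tq(t)|\le Ce^{at}$. ∎

Say that $g$ **has exponent** $\lambda$ if $g(t)=e^{\lambda t}(p(t)+o(1))$ for a nonzero polynomial $p$. In that case $g(t+u)/g(t)\to e^{\lambda u}$ for every real $u$. So the exponent is unique, and it is real if $g>0$. Moreover $t^{-1}\log g(t)\to\lambda$ for any continuous branch of the logarithm, and also for the principal branch if $\lambda$ is real.

For $\alpha\in W$, put $\lambda(\alpha)=-i\mathcal E(\frac12-\alpha)$. If $u,v\in\operatorname{Ran}D$, the Laplace transform of $\langle u,T_\alpha^tv\rangle$ is $i\langle D^{-1}u,G_{1/2-\alpha}(is)D^{-1}v\rangle$. By (H2) and Lemma 2,
$$\langle u,T_\alpha^tv\rangle=p(t)e^{\lambda(\alpha)t}+O(e^{at}),\qquad p(0)=\langle D^{-1}u,\mathcal R_{1/2-\alpha}D^{-1}v\rangle, \tag{4}$$
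for some $a<\min\{0,\operatorname{Re}\lambda(\alpha)\}$. Hence:

> **(∗)** Such a matrix element has exponent $\lambda(\alpha)$ if its residue $p(0)$ is nonzero, or if it does not tend to zero.

## 4. Proof of Theorem A

**Step 1: the steady state.** By (2), $\omega_t(A)=\langle\Omega,T_0^tA\Omega\rangle$. Taking $A=1$ in (∗) gives $\lambda(0)=0$. For $A\in\mathcal O_D$, the function $\omega_t(A)$ is bounded, so the polynomial in (4) is constant. By (H3), its value is $\langle D\xi,D^{-1}A\Omega\rangle=\langle\xi,A\Omega\rangle$. By (H1),
$$\omega_+(A)=\lim_{t\to\infty}\omega_t(A)=\langle\xi,A\Omega\rangle\qquad\text{for all }A\in\mathcal O. \tag{5}$$

**Step 2: parts (1) and (2).** Lemma 1 and (5) give
$$F_t(\alpha):=\mathfrak F^{\rm 2tm}_{\omega,t}(\alpha)=\langle\Omega,T_\alpha^t\Omega\rangle=\langle\Gamma_t^*\Omega,\Delta^\alpha\Gamma_t^*\Omega\rangle\qquad(\alpha\in W), \tag{6}$$
$$\mathfrak F^{\rm qpsc}_{\omega_+,t}(\alpha)=\langle\xi,T_\alpha^t\Omega\rangle,\qquad \mathfrak F^{\rm anc}_{\omega_+,t}(\alpha)=\langle\Delta^{-\bar\alpha/2}\xi,T_\alpha^t\Omega\rangle\qquad(\alpha\in B\cap W). \tag{7}$$
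By (H3)–(H5) and (∗), all three have exponent $\lambda(\alpha)$. This proves part (2), even for complex $\alpha\in B\cap W$.

By (6), $F_t>0$ on $I=W\cap\mathbb R=(\frac12-\vartheta,\frac12+\vartheta)$. So $\lambda$ is real on $I$, which is part (1).

**Step 3: part (3).** For KMS systems, ergodicity is equivalent to the cyclic vector spanning the kernel of the Liouvillean; see [2, Theorem 1.1]. Let $P$ be the projection onto $\ker\log\Delta$. We claim that $\operatorname{Ran}P\subset\mathcal O_S\Omega$. This is immediate if $\varsigma$ is ergodic.

Suppose instead that each reservoir is ergodic, so that $\ker\log\Delta_j=\mathbb C\Omega_j$. Then $\log\Delta_j$ has no other eigenvalue, by the following known argument (compare [10]). Given an eigenvalue $\kappa$, choose $A\in\mathcal O_j$ with $A\Omega_j$ not orthogonal to its eigenspace. Let $X$ be a weak cluster point of $R^{-1}\int_0^Re^{-i\kappa\theta}\varsigma^\theta(A)\,d\theta$ as $R\to\infty$. Then $X\neq0$ and $\varsigma^\theta(X)=e^{i\kappa\theta}X$. The elements $X^*X$ and $XX^*$ are invariant, hence scalar, hence both equal to $\|X\|^2$. Since
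$$\|X^*\Omega_j\|=\|\Delta_j^{1/2}X\Omega_j\|=e^{\kappa/2}\|X\Omega_j\|,$$
we get $\kappa=0$.

The spectral measure of $\log\Delta$ in a product vector is the convolution of those of its factors. It therefore has no atoms if one factor lies in some $\Omega_j^\perp$. Such vectors span $(\mathcal O_S\Omega)^\perp$, which proves the claim.

Define $E:\mathcal O\to\mathcal O_S$ by $E(A)\Omega=PA\Omega$. By the mean ergodic theorem, the bounded averages $R^{-1}\int_0^R\varsigma^\theta(A)\,d\theta$ converge to $E(A)$ on $\mathfrak M'\Omega$, hence strongly. So $E$ is positive and $\omega\circ E=\omega$. By (1), $E(C_t(\alpha))=E(K_t(\alpha))$. Therefore
$$\mathfrak F^{\rm 2tm}_{\nu,t}(\alpha)=\nu\big(E(K_t(\alpha))\big),\qquad|\operatorname{Re}\alpha|<\vartheta, \tag{8}$$
for normal $\nu$. The right side is weak\* continuous in $\nu$, so (8) holds for all states.

Two faithful states on a matrix algebra are comparable, so $c^{-1}\omega\le\omega_+\le c\,\omega$ on $\mathcal O_S$ for some $c>0$. For real $\alpha$ we have $K_t(\alpha)\ge0$, and (8) gives
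$$c^{-1}F_t(\alpha)\le\mathfrak F^{\rm 2tm}_{\omega_+,t}(\alpha)\le c\,F_t(\alpha).$$
This proves part (3). ∎

## 5. Proof of Theorem B

Hypothesis (H5) was used above only to find the exponent of the ancilla functional, so everything else remains valid. Formula (5) shows that $\omega_+$ is normal.

**The resonance vanishes on the real interval.** By (6), the spectral theorem and Hölder's inequality, $\log F_t$ is convex on $I$. Hence so is $\lambda$.

Suppose that $\alpha,\alpha+1\in I$, that is, $|\alpha|<\vartheta-\frac12$. From $\mathcal L_\beta^*=\mathcal L_{-\bar\beta}$ we get $(T_{\alpha+1}^t)^*=T_{-\alpha}^{-t}$. Using Lemma 1, (5) and the $\tau$-invariance of $\omega_+$, we obtain
$$\langle\Omega,T_{\alpha+1}^t\xi\rangle=\overline{\omega_+(C_{-t}(-\alpha))}=\omega_+(C_t(\alpha))=\langle\xi,T_\alpha^t\Omega\rangle . \tag{9}$$
The right side has exponent $\lambda(\alpha)$. If $\lambda(\alpha)\ge0$, it does not tend to zero, so by (∗) the left side has exponent $\lambda(\alpha+1)$. Thus
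$$\lambda(\alpha)\ge0\quad\Longrightarrow\quad\lambda(\alpha+1)=\lambda(\alpha). \tag{10}$$

In particular $\lambda(1)=\lambda(0)=0$. By convexity, $\lambda\le0$ on $[0,1]$ and $\lambda\ge0$ on the rest of $I$. For small $\alpha<0$, (10) gives
$$0\le\lambda(\alpha)=\lambda(\alpha+1)\le0 .$$
So $\lambda$ also vanishes at an interior point of $[0,1]$, and by convexity it vanishes on all of $[0,1]$. Now $\lambda\ge0$ throughout $I$, so (10) makes $\lambda$ periodic with period $1$. Hence $\lambda=0$ on $I$.

**The ancilla functional.** For $\alpha\in(\frac12-\vartheta,\vartheta)$, the Cauchy–Schwarz inequality gives
$$\omega_+(K_t(\alpha))\ge|\omega_+(C_t(\alpha/2))|^2 .$$
The function $\omega_+(C_t(\alpha/2))$ has exponent $\lambda(\alpha/2)=0$, so the left side does not tend to zero. By (7) and (∗), it has exponent $\lambda(\alpha)$. Thus Theorem A holds without (H5).

**Complex parameters.** For $\alpha\in I$ we now have $F_t(\alpha)=p_\alpha(t)+o(1)$ with $p_\alpha\ne0$. The function
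$$\deg p_\alpha=\lim_{t\to\infty}\frac{\log F_t(\alpha)}{\log t}$$
is convex and integer-valued on the open interval $I$, hence constant. It vanishes at $0$, so $F_t$ converges pointwise on $I$.

By (6), $|F_t(\alpha)|\le F_t(a)+F_t(b)$ whenever $a\le\operatorname{Re}\alpha\le b$ with $a,b\in I$. Vitali's theorem shows that $F_t$ converges on $W$ to a holomorphic function $f$. Since $f(0)=1$, the zeros of $f$ are isolated. Wherever $f(\alpha)\ne0$, (∗) and (4) give
$$\lambda(\alpha)=0,\qquad f(\alpha)=\langle\Omega,\mathcal R_{1/2-\alpha}\Omega\rangle .$$
Under the last hypothesis of Theorem B, $|f|$ would be bounded away from zero on a punctured neighbourhood of any zero. This is impossible by continuity. So $f$ has no zeros, and $\mathcal E\equiv0$ on $B$. ∎

**Remark.** Theorem B shows that condition (Deform2)(e), which produces the vector $\xi$, is very restrictive. This fits the known link between normal steady states and vanishing entropy production [11]. In particular, (Deform2) cannot hold when the rate is strictly convex, as it is for the spin–fermion model at unequal temperatures [3]. This concerns the axioms only, not the results of [3]. The proof of Theorem A in Sections 2–4 does not use the vanishing, and Lemmas 1 and 2 do not use (H3).
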